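\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{subsection}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakI}{\mathfrak{I}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{Systems of forms and repulsion modulo a prime}
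\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rydin Myerson's asymptotic formula for the number of integer zeros of $R$ forms of degree $d$, in general position, in $n>d2^dR+R$ variables. The main step is to show that the associated exponential sum cannot be large at two points whose difference has a suitable prime denominator. This replaces his auxiliary inequality with a congruence, whose solutions can be counted by dimension alone. The proof also covers every smooth complete intersection with $n\geq d2^dR+R$.
\end{abstract}

\section{Introduction}

\subsection{Results}

Fix $d\geq 2$ and a system $\vec F=(F_1,\dotsc,F_R)$ of forms of degree $d$ in $\bbZ[x_1,\dotsc,x_n]$, with zero locus $V(\vec F)\subset\bbP^{n-1}_\bbQ$. By a \emph{box} we mean a product of $n$ subintervals of $[-1,1]$. Given a box $\scrB$ and $P\geq1$, set
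\[
N_{\vec F,\scrB}(P)=\#\{\vec x\in\bbZ^n\cap P\scrB:\vec F(\vec x)=\vec 0\}.
\]
We measure the singularities of the system by
\[
\sigma=\max_{\vec\beta\in\bbC^R\setminus\{\vec0\}}\dim\{\vec x\in\bbC^n:\nabla(\vec\beta\cdot\vec F)(\vec x)=\vec0\}.
\]
At the end of \S\ref{sec:repulsion} we deduce the following theorem from four propositions.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eqn:hyp}
n-\sigma>d2^dR.
\end{equation}
Then, for every box $\scrB$ and every $P\geq1$,
\begin{equation}\label{eqn:asymp}
N_{\vec F,\scrB}(P)=\frakI_{\vec F,\scrB}\frakS_{\vec F}P^{n-dR}+O_{\vec F}(P^{n-dR-\delta}),
\end{equation}
where $\delta=\min\{2^{-d-1},\,1/(2dR+4d)\}$. The singular integral $\frakI_{\vec F,\scrB}$ is positive if some vector in the interior of $\scrB$ represents a smooth real point of $V(\vec F)$. The singular series $\frakS_{\vec F}$ is positive if $V(\vec F)$ has a smooth $\bbQ_p$-point for all primes $p$.

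Condition \eqref{eqn:hyp} is satisfied if $n\geq d2^dR+R$ and either $\vec F$ lies in the nonempty Zariski open set $U_{d,n,R}$ of Definition~\ref{def:U}, or $V(\vec F)$ is smooth of dimension $n-1-R$.
\end{theorem}

The case $\vec F\in U_{d,n,R}(\bbQ)$, $n>d2^dR+R$ is the main theorem of Rydin Myerson~\cite{RMgeneral}. There the real point is said to lie in $\scrB$. This has to be read as the interior, since a box which touches the real zero set only at a vertex has $N_{\vec F,\scrB}(P)\leq1$.

We recall some other results for smooth complete intersections. Birch~\cite{Birch} obtains an asymptotic formula when
\[
n\geq(d-1)2^{d-1}R(R+1)+R,
\]
and his hypothesis for singular systems was relaxed by Dietmann~\cite{Dietmann} and Schindler~\cite{Schindler}. Rydin Myerson made the dependence on $R$ linear for quadrics~\cite{RMquadratic} and for cubics~\cite{RMcubic}. For quadrics, Kim and Yeon~\cite{KimYeon} have since reached $n\geq4R+1$ using homogeneous dynamics. For recent progress when $R=1$, see Diao and Wurzinger~\cite{DiaoWurzinger}.

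In~\cite{RMgeneral} it is announced that the hypothesis $\vec F\in U_{d,n,R}(\bbQ)$ can be removed if more variables are allowed. Destagnol, Lyczak and Sofos~\cite[\S2.2]{DLS} attribute a treatment of nonsingular systems to lecture notes of Rydin Myerson. We have not seen those notes, and we claim no priority for the removal of that hypothesis. Our purpose is to give a simple proof. We use no result from \cite{RMgeneral,RMquadratic,RMcubic}. Besides textbook algebraic geometry and analysis, we quote only Davenport's shrinking lemma, the usual ingredient in Weyl's inequality for forms.

\subsection{Repulsion modulo a prime}\label{sec:repulsion}

For $\vec t\in\bbR^k$ we write $|\vec t|$ for the supremum norm and $\|\vec t\|$ for the distance to $\bbZ^k$ in that norm. Implied constants, and the meaning of ``$P$ is large'', depend only on $\vec F$ and never on the box. We put $e(t)=e^{2\pi it}$ and $\bbT=\bbR/\bbZ$, and we fix
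\[
\scrC=dR+2^{-d-1},\qquad\Delta=\frac1{2R+4},\qquad\eta=\frac{\Delta}{dR}.
\]
Thus $\delta=\min\{\scrC-dR,\eta R\}\leq\Delta$.

\begin{definition}\label{def:arcs}
For $\vec\alpha\in\bbT^R$ let
\[
S(\vec\alpha)=\sum_{\vec x\in\bbZ^n\cap P\scrB}e(\vec\alpha\cdot\vec F(\vec x)).
\]
Let $\frakM(H)\subset\bbT^R$ consist of the points $\vec a/q+P^{-d}\vec\gamma$ with $\vec a\in\bbZ^R$, $1\leq q\leq H$ and $|\vec\gamma|\leq H$. The minor arcs are $\frakm=\bbT^R\setminus\frakM(P^\Delta)$.
\end{definition}

The method of~\cite{RMquadratic}, which builds on work of Bentkus and G\"otze~\cite{BG} and M\"uller~\cite{Muller}, starts from the fact that $S(\vec\alpha+\vec\beta)\overline{S(\vec\alpha)}$ can be bounded in terms of $\vec\beta$ alone. Large values of $S$ therefore repel one another. In that work $\vec\beta$ is a small real vector, and one must count the integer points at which certain multilinear forms are small. Such a count is not controlled merely by the dimension of their zero set. In~\cite{RMgeneral} it is handled by a perturbation and covering argument, under a hypothesis on tangent spaces.

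We keep the idea of repulsion, but take $\vec\beta=\vec a/p$ for a single large prime $p$. The multilinear forms then have to vanish modulo $p$, and a dimension bound is enough. Moreover these shifts form a group, so a bound for the measure of the set of large values follows at once. The precise statement, proved in \S\ref{sec:two_proofs}, is this.

\begin{proposition}\label{prop:repulsion}
Assume \eqref{eqn:hyp}. Let $P$ be large, let $P^\eta\leq Q\leq P$, and let $p$ be a prime with $Q/2\leq p\leq P^dQ^{1-d}$. Then for all $\vec\alpha\in\bbT^R$ and $\vec a\in\bbZ^R\setminus p\bbZ^R$,
\[
|S(\vec\alpha)S(\vec\alpha+\vec a/p)|\leq P^{2n}Q^{-2\scrC}.
\]
\end{proposition}

The next two results are routine parts of the circle method. Their proofs are in \S\ref{sec:two_proofs} and \S\ref{sec:major} respectively.

\begin{proposition}\label{prop:pointwise}
Assume \eqref{eqn:hyp}. If $P$ is large and $\vec\alpha\in\frakm$, then $|S(\vec\alpha)|\leq P^{n-\eta\scrC}$.
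\end{proposition}

\begin{proposition}\label{prop:major}
Assume \eqref{eqn:hyp}, and suppose that for all boxes and all large $P$ we have
\begin{equation}\label{eqn:minor}
\int_\frakm|S(\vec\alpha)|\,d\vec\alpha\ll P^{n-dR-\delta}.
\end{equation}
Then \eqref{eqn:asymp} holds, as do the two positivity statements in Theorem~\ref{thm:main}.
\end{proposition}

To connect \eqref{eqn:hyp} with the hypothesis of~\cite{RMgeneral}, we recall the open set used there.

\begin{definition}\label{def:U}
Let $f$ be a polynomial of degree at most $d$ in $n$ variables, and let $\vec h=(\vec h^{(1)},\dotsc,\vec h^{(d-1)})$ be a tuple of $n$-vectors. Define $\vec m^{(f)}(\vec h)$ to be the $n$-vector with entries
\[
m_i^{(f)}(\vec h)=\sum_{j_1,\dotsc,j_{d-1}=1}^nh^{(1)}_{j_1}\dotsm h^{(d-1)}_{j_{d-1}}\frac{\partial^df}{\partial x_{j_1}\dotsm\partial x_{j_{d-1}}\partial x_i},
\]
and let $J^{(f)}(\vec h)$ be its $n\times(d-1)n$ Jacobian matrix. A system $\vec F$ belongs to $U_{d,n,R}$ unless there are nonzero complex vectors $\vec\beta,\vec h^{(1)},\dotsc,\vec h^{(d-1)}$ with
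\begin{equation}\label{eqn:bad}
\vec m^{(\vec\beta\cdot\vec F)}(\vec h)=\vec0,\qquad\operatorname{rank}J^{(\vec\beta\cdot\vec F)}(\vec h)\leq n-R.
\end{equation}
\end{definition}

In the notation of~\cite{RMgeneral}, membership of $U_{d,n,R}$ is the condition $\sigma^*(\vec F)\leq R-1$. Note that $\vec m^{(f)}$ is linear in $f$ and depends only on the degree $d$ part of $f$. If $f$ is a form of degree $d$, then
\begin{equation}\label{eqn:diagonal}
\vec m^{(f)}(\vec x,\dotsc,\vec x)=(d-1)!\,\nabla f(\vec x).
\end{equation}
Our last proposition is proved in \S\ref{sec:general}.

\begin{proposition}\label{prop:general}
Let $n>R$. The set $U_{d,n,R}$ is nonempty, Zariski open and defined over $\bbQ$. If $\vec F$ belongs to it, or if $V(\vec F)$ is smooth of dimension $n-1-R$, then $\sigma\leq R-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The final assertion follows from Proposition~\ref{prop:general}. By Proposition~\ref{prop:major}, it remains to prove \eqref{eqn:minor}. Let $P$ be large, and for $P^\eta\leq Q\leq P$ put
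\[
E(Q)=\{\vec\alpha\in\bbT^R:|S(\vec\alpha)|>P^nQ^{-\scrC}\}.
\]
Bertrand's postulate gives a prime $p$ with $\frac12P^dQ^{1-d}\leq p\leq P^dQ^{1-d}$, and then $p\geq Q/2$. By Proposition~\ref{prop:repulsion}, the $p^R$ translates $E(Q)+\vec a/p$, for $\vec a$ modulo $p$, are pairwise disjoint. Hence
\[
\meas E(Q)\leq p^{-R}\ll P^{-dR}Q^{(d-1)R}.
\]
Let $Q_j=\min\{2^jP^\eta,P\}$, and let $k$ be the first index with $Q_k=P$. By Proposition~\ref{prop:pointwise} the set $E(Q_0)$ does not meet $\frakm$. So each point of $\frakm$ lies either outside $E(Q_k)$, or in $E(Q_{j+1})\setminus E(Q_j)$ for some $0\leq j<k$. Since $\scrC>dR$, we obtain
\begin{align*}
\int_\frakm|S(\vec\alpha)|\,d\vec\alpha
&\leq P^{n-\scrC}+\sum_{0\leq j<k}P^nQ_j^{-\scrC}\meas E(Q_{j+1})\\
&\ll P^{n-\scrC}+P^{n-dR}\sum_{0\leq j<k}Q_j^{-R}
\ll P^{n-\scrC}+P^{n-dR-\eta R}.
\end{align*}
This is \eqref{eqn:minor}.
\end{proof}

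\section{The auxiliary congruence}\label{sec:congruence}

This section contains the proofs of Propositions~\ref{prop:repulsion} and~\ref{prop:pointwise}. Both come from one exponential sum estimate, Lemma~\ref{lem:small}. The idea of combining Weyl differencing with a count of points modulo $p$ goes back at least to Schmidt~\cite{Schmidt}.

\subsection{Counting solutions}

The passage to the diagonal in the following proof is due to Birch~\cite[\S3]{Birch}.

\begin{lemma}\label{lem:count}
There is $p_0=p_0(\vec F)$ with the following property. Let $p>p_0$ be prime, let $\vec a\in\bbZ^R\setminus p\bbZ^R$, and let $1\leq Q\leq2p$. Then the congruence
\begin{equation}\label{eqn:congruence}
\vec m^{(\vec a\cdot\vec F)}(\vec h)\equiv\vec0\pmod p
\end{equation}
has $O(Q^{(d-2)n+\sigma})$ solutions $\vec h\in\bbZ^{(d-1)n}$ with $|\vec h|<Q$.
\end{lemma}

\begin{proof}
The equations $\nabla(\vec\beta\cdot\vec F)(\vec x)=\vec0$ define a closed subscheme of $\bbP_\bbZ^{R-1}\times\bbP_\bbZ^{n-1}$. By semicontinuity, the points of $\bbP_\bbZ^{R-1}$ over which its fibre has dimension at least $\sigma$ form a closed set. The image of this set in $\operatorname{Spec}\bbZ$ is closed, and it omits the generic point by the definition of $\sigma$. It is therefore finite. So there is $p_0\geq d$ such that, for all $p$ and $\vec a$ as in the lemma, the affine cone $\nabla(\vec a\cdot\vec F)=\vec0$ has dimension at most $\sigma$ over $\overline{\bbF}_p$.

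Let $Y$ be the affine cone defined by \eqref{eqn:congruence} over $\overline{\bbF}_p$. The diagonal $\vec h^{(1)}=\dotsb=\vec h^{(d-1)}$ has codimension $(d-2)n$, and it meets every irreducible component of $Y$, since they all contain the origin. By \eqref{eqn:diagonal} its intersection with $Y$ has dimension at most $\sigma$. Hence
\[
\dim Y\leq(d-2)n+\sigma.
\]
By B\'ezout's inequality, the degrees of the components of $Y$ sum to at most $(d-1)^n$.

An irreducible affine variety of dimension $k$ and degree $D$ has at most $D(\#X)^k$ points with all coordinates in a given finite set $X$. For $k=0$ this is clear. For $k>0$, choose a coordinate which is not constant on the variety, set it equal to each element of $X$ in turn, and use B\'ezout's inequality and induction. Now take for $X$ the image in $\bbF_p$ of the integers in $(-Q,Q)$. There are $O(Q)$ of these integers, and at most four in each residue class, so the lemma follows.
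\end{proof}

\subsection{Weyl differencing}

We need Davenport's shrinking lemma~\cite[Lemma~12.6]{Davenport}, which reads as follows. Let $M$ be a real symmetric $n\times n$ matrix, let $A>1$, and let $\nu(Z)$ count the $\vec x\in\bbZ^n$ with $|\vec x|<AZ$ and $\|M\vec x\|<Z/A$. Then
\begin{equation}\label{eqn:shrink}
\nu(Z)\ll_n\theta^{-n}\nu(\theta Z)\qquad\text{for all }\theta,Z\in(0,1].
\end{equation}
It leads to the standard form of Weyl's inequality from~\cite[\S2]{Birch}, whose proof we recall.

\begin{lemma}\label{lem:weyl}
Let $f$ be a real polynomial of degree at most $d$ in $n$ variables. Let $P\geq2$ and $1\leq Q\leq P$, and put
\[
W_f=\{\vec h\in\bbZ^{(d-1)n}:|\vec h|<Q,\ \|\vec m^{(f)}(\vec h)\|<Q^{d-1}P^{-d}\}.
\]
Then for every box $\scrB$,
\[
\Big|P^{-n}\sum_{\vec x\in\bbZ^n\cap P\scrB}e(f(\vec x))\Big|^{2^{d-1}}\ll_{d,n}(\log P)^nQ^{-(d-1)n}\,\#W_f.
\]
\end{lemma}

\begin{proof}
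Differencing $f$ with the steps $\vec h^{(1)},\dotsc,\vec h^{(d-1)}$ leaves $\vec x\cdot\vec m^{(f)}(\vec h)$ plus a term independent of $\vec x$. So, after $d-1$ applications of Cauchy's inequality, the left-hand side is
\[
\ll P^{-dn}\sum_{|\vec h|\leq2P}\prod_{i=1}^n\min\{P,\|m_i^{(f)}(\vec h)\|^{-1}\}.
\]
Choose an integer $L$ with $4P<L\leq5P$, and divide $\bbT^n$ into $L^n$ half-open cubes of side $1/L$. Fix all the $\vec h^{(j)}$ but the last. If two values of $\vec h^{(d-1)}$ put $\vec m^{(f)}(\vec h)$ in the same cube, then their difference gives a solution of
\begin{equation}\label{eqn:unshrunk}
|\vec h|<L,\qquad\|\vec m^{(f)}(\vec h)\|<1/L.
\end{equation}
The suprema of $\prod_i\min\{P,\|t_i\|^{-1}\}$ on the cubes have sum $O((P\log P)^n)$. Our bound is thus $O((\log P)^nP^{-(d-1)n})$ times the number of solutions of \eqref{eqn:unshrunk}.

Put $\theta=Q/L$. For $j=1,\dotsc,d-1$ in turn, fix the vectors other than $\vec h^{(j)}$. The linear map $\vec h^{(j)}\mapsto\vec m^{(f)}(\vec h)$ has a symmetric matrix, to which we apply \eqref{eqn:shrink} with $Z=\theta^{(j-1)/2}$ and $A=L/Z$. At the cost of a factor $O(\theta^{-n})$, this replaces the conditions $|\vec h^{(j)}|<L$ and $\|\vec m^{(f)}(\vec h)\|<\theta^{j-1}/L$ with $|\vec h^{(j)}|<Q$ and $\|\vec m^{(f)}(\vec h)\|<\theta^j/L$. As $\theta^{d-1}/L\leq Q^{d-1}P^{-d}$, we conclude that \eqref{eqn:unshrunk} has $O((P/Q)^{(d-1)n}\#W_f)$ solutions.
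\end{proof}

\begin{lemma}\label{lem:small}
Assume \eqref{eqn:hyp}. Let $P$ be large, let $P^\eta\leq Q\leq P$, and let $f$ and $W_f$ be as in Lemma~\ref{lem:weyl}. Suppose there are a prime $p\geq Q/2$ and a vector $\vec a\in\bbZ^R\setminus p\bbZ^R$ such that every $\vec h\in W_f$ satisfies \eqref{eqn:congruence}. Then for every box $\scrB$,
\[
\Big|\sum_{\vec x\in\bbZ^n\cap P\scrB}e(f(\vec x))\Big|\leq5^{-n}P^nQ^{-2\scrC}.
\]
\end{lemma}

\begin{proof}
We have $p\geq P^\eta/2>p_0$, so Lemma~\ref{lem:count} gives $\#W_f\ll Q^{(d-2)n+\sigma}$. Also \eqref{eqn:hyp} gives $n-\sigma\geq2^d\scrC+\frac12$. The right-hand side in Lemma~\ref{lem:weyl} is therefore
\[
\ll(\log P)^nQ^{\sigma-n}\leq(\log P)^nP^{-\eta/2}Q^{-2^d\scrC}.
\]
The result follows, since $(\log P)^nP^{-\eta/2}\to0$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:repulsion} and~\ref{prop:pointwise}}\label{sec:two_proofs}

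\begin{proof}[Proof of Proposition~\ref{prop:repulsion}]
Writing the variable of summation in $\overline{S(\vec\alpha)}$ as $\vec x+\vec z$, we have
\[
S(\vec\alpha+\vec a/p)\overline{S(\vec\alpha)}=\sum_{|\vec z|\leq2P}\ \sum_{\vec x\in\bbZ^n\cap P\scrB_{\vec z}}e(f_{\vec z}(\vec x)),
\]
where $\scrB_{\vec z}=\scrB\cap(\scrB-\vec z/P)$ is a box, possibly empty, and
\[
f_{\vec z}(\vec x)=p^{-1}\vec a\cdot\vec F(\vec x)+\vec\alpha\cdot\big(\vec F(\vec x)-\vec F(\vec x+\vec z)\big).
\]
The second term has degree less than $d$ in $\vec x$, so $\vec m^{(f_{\vec z})}=p^{-1}\vec m^{(\vec a\cdot\vec F)}$. Every $\vec h\in W_{f_{\vec z}}$ thus satisfies
\[
\|p^{-1}\vec m^{(\vec a\cdot\vec F)}(\vec h)\|<Q^{d-1}P^{-d}\leq p^{-1},
\]
which forces \eqref{eqn:congruence}. By Lemma~\ref{lem:small} each inner sum has absolute value at most $5^{-n}P^nQ^{-2\scrC}$, and there are at most $(5P)^n$ values of $\vec z$.
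\end{proof}

For the pointwise bound we use the argument of Dietmann~\cite{Dietmann} and Schindler~\cite{Schindler}.

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Take $Q=P^\eta$ and $f=\vec\alpha\cdot\vec F$. Consider the integer vectors
\[
\vec v=\big(m_i^{(F_1)}(\vec h),\dotsc,m_i^{(F_R)}(\vec h)\big)\qquad(\vec h\in W_f,\ 1\leq i\leq n).
\]
They satisfy $|\vec v|\ll Q^{d-1}$ and $\|\vec v\cdot\vec\alpha\|<Q^{d-1}P^{-d}$.

Suppose that $R$ of them are the rows of an invertible matrix $M$. Then $M\vec\alpha=\vec b+O(Q^{d-1}P^{-d})$ for some $\vec b\in\bbZ^R$, and Cramer's rule gives
\[
\vec\alpha=M^{-1}\vec b+O(Q^{(d-1)R}P^{-d}).
\]
The entries of $M^{-1}\vec b$ have common denominator $|\det M|\ll Q^{(d-1)R}$. Since $Q^{dR}=P^\Delta$ and $P$ is large, this contradicts $\vec\alpha\in\frakm$.

The vectors $\vec v$ are therefore all orthogonal to some primitive $\vec a\in\bbZ^R$. That is, $\vec m^{(\vec a\cdot\vec F)}$ vanishes on $W_f$. Now apply Lemma~\ref{lem:small} with any prime $p\geq Q$.
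\end{proof}

\section{Proof of Proposition~\ref{prop:major}}\label{sec:major}

We treat the major arcs in the classical way. The convergence of the singular series and integral will be read off from \eqref{eqn:minor}, by the familiar device of choosing $P$ to suit $q$ and $\vec\gamma$; compare~\cite[\S5]{Birch}.

\begin{proof}[Proof of Proposition~\ref{prop:major}]
Below, $\vec a$ runs over vectors modulo $q$ with $\gcd(q,a_1,\dotsc,a_R)=1$. Put
\[
S_{q,\vec a}=q^{-n}\sum_{\vec y\bmod q}e(\vec a\cdot\vec F(\vec y)/q),\qquad I(\vec\gamma)=\int_\scrB e(\vec\gamma\cdot\vec F(\vec t))\,d\vec t.
\]
Let $q\leq P$. As $\vec x$ runs over a residue class modulo $q$, the points $\vec x/P$ form a grid of mesh $q/P$. Comparing the sum over each such grid with an integral gives
\begin{equation}\label{eqn:approx}
S(\vec a/q+P^{-d}\vec\gamma)=P^nS_{q,\vec a}I(\vec\gamma)+O\big(q(1+|\vec\gamma|)P^{n-1}\big).
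\end{equation}

Let $P$ be large and $H=P^\Delta$, so that $P=H^{2R+4}$. The cubes making up $\frakM(2H)$ have side $4HP^{-d}$ and centres at least $(2H)^{-2}$ apart, so they are disjoint. Their total measure is $O(H^{2R+1}P^{-dR})$. The integral over $\frakM(2H)$ of the error term in \eqref{eqn:approx} is therefore $O(P^{n-dR}H^{-1})$. Since $N_{\vec F,\scrB}(P)=\int_{\bbT^R}S(\vec\alpha)\,d\vec\alpha$ and $\delta\leq\Delta$, it follows from \eqref{eqn:minor} that
\begin{equation}\label{eqn:truncated}
P^{dR-n}N_{\vec F,\scrB}(P)=\sum_{q\leq H}\sum_{\vec a}S_{q,\vec a}\int_{|\vec\gamma|\leq H}I(\vec\gamma)\,d\vec\gamma+O(P^{-\delta}).
\end{equation}

Let $K(H)$ be the main term of \eqref{eqn:truncated} with $S_{q,\vec a}$ and $I(\vec\gamma)$ replaced by their absolute values. Take absolute values in \eqref{eqn:approx} and integrate over $\frakM(2H)\setminus\frakM(H)$, which is a subset of $\frakm$. This gives
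\[
K(2H)-K(H)\leq P^{dR-n}\int_\frakm|S(\vec\alpha)|\,d\vec\alpha+O(H^{-1})\ll H^{-\delta/\Delta}.
\]
The two ends of this inequality do not involve $P$, so it holds for every large $H$. Summing over $H,2H,4H,\dotsc$ we get
\begin{equation}\label{eqn:tail}
K(\infty)-K(H)\ll H^{-\delta/\Delta},
\end{equation}
and in particular $K(\infty)\ll1$. Now $K(\infty)$ is the product of $\sum_{q,\vec a}|S_{q,\vec a}|$, which is at least 1, and $\int|I(\vec\gamma)|\,d\vec\gamma$, which is positive when $\scrB=[0,1]^n$. Hence
\[
\frakS_{\vec F}=\sum_{q=1}^\infty\sum_{\vec a}S_{q,\vec a}\qquad\text{and}\qquad\frakI_{\vec F,\scrB}=\int_{\bbR^R}I(\vec\gamma)\,d\vec\gamma
\]
both converge absolutely. For large $P$, the formula \eqref{eqn:asymp} follows from \eqref{eqn:truncated} and \eqref{eqn:tail}. For bounded $P$ it is trivial, as $\frakI_{\vec F,\scrB}\frakS_{\vec F}\ll1$.

We turn to positivity. The Jacobian matrix of $\vec F$ has rank $R$ outside a subset of $\bbC^n$ of dimension at most $\sigma+R-1<n-R$. So $V(\vec F)$ is a reduced complete intersection, whose smooth points are those at which this rank is $R$.

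The sum $\sum_{\vec a}S_{q,\vec a}$ is multiplicative in $q$. By orthogonality, $\frakS_{\vec F}$ is then the absolutely convergent product of the densities
\[
\mu_p=\lim_{k\to\infty}p^{-k(n-R)}\#\{\vec x\bmod p^k:\vec F(\vec x)\equiv\vec0\bmod p^k\}.
\]
Suppose that $\vec F$ has a zero in $\bbZ_p^n$ at which some $R\times R$ minor of the Jacobian has valuation $v<\infty$. If the other $n-R$ coordinates are changed by arbitrary multiples of $p^{2v+1}$, Hensel's lemma again completes them to a zero of $\vec F$. Thus $\mu_p\geq p^{-(2v+1)(n-R)}>0$. If this holds for every $p$, then $\frakS_{\vec F}>0$.

Finally let $w_\epsilon(\vec u)=\epsilon^{-R}\prod_{r=1}^R\max\{0,1-|u_r|/\epsilon\}$. By Fourier inversion and dominated convergence,
\[
\int_\scrB w_\epsilon(\vec F(\vec t))\,d\vec t=\int_{\bbR^R}I(\vec\gamma)\prod_{r=1}^R\Big(\frac{\sin\pi\epsilon\gamma_r}{\pi\epsilon\gamma_r}\Big)^2d\vec\gamma\longrightarrow\frakI_{\vec F,\scrB}
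\]
as $\epsilon\to0$. Near a smooth real zero in the interior of $\scrB$, the $F_r$ are part of a system of local coordinates. So for some $c>0$ and all small $\epsilon$, the set of $\vec t\in\scrB$ with $|\vec F(\vec t)|\leq\epsilon/2$ has measure at least $c\epsilon^R$. It follows that $\frakI_{\vec F,\scrB}\geq2^{-R}c>0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:general}}\label{sec:general}

It remains to compare the hypotheses on $\vec F$. The nonemptiness of $U_{d,n,R}$ is proved in~\cite{RMgeneral} by parametrising an auxiliary variety. We obtain it instead from Bertini's theorem.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Suppose that $\sigma\geq R$. Then for some $f=\vec\beta\cdot\vec F$, with $\beta_1\neq0$ say, the cone $\nabla f=\vec0$ has a component of dimension at least $R$. This component contains a point $\vec x\neq\vec0$ with $F_2(\vec x)=\dotsb=F_R(\vec x)=0$. Euler's identity gives $f(\vec x)=0$, so $\vec F(\vec x)=\vec0$. The gradients $\nabla F_r(\vec x)$ are linearly dependent, and so the scheme $V(\vec F)$ is not smooth of dimension $n-1-R$.

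Moreover the Hessian matrix of $f$ at $\vec x$ annihilates the tangent space to this component, and so has rank at most $n-R$. The matrix $J^{(f)}(\vec x,\dotsc,\vec x)$ consists of $d-1$ copies of $(d-2)!$ times this Hessian. Together with \eqref{eqn:diagonal}, this shows that \eqref{eqn:bad} holds at $\vec h=(\vec x,\dotsc,\vec x)$. Hence $\vec F\notin U_{d,n,R}$, and the second assertion is proved.

The conditions \eqref{eqn:bad} define a closed subset, over $\bbQ$, of the product of the space of systems with the projective variety $\bbP^{R-1}\times(\bbP^{n-1})^{d-1}$. Its projection to the space of systems is closed, so $U_{d,n,R}$ is open and defined over $\bbQ$.

To see that it is nonempty, attach to each complex form $f$ of degree $d$ the multilinear form
\[
T_f(\vec h,\vec y)=\vec y\cdot\vec m^{(f)}(\vec h).
\]
The $T_f$ make up a linear system on $(\bbP_\bbC^{n-1})^d$. It has no base points, because $T_{\ell^d}=d!\,\ell(\vec h^{(1)})\dotsm\ell(\vec h^{(d-1)})\ell(\vec y)$ for every linear form $\ell$. By $R$ applications of Bertini's theorem~\cite[Corollary~III.10.9]{Hartshorne}, there is a system $\vec F$ such that $T_{F_1},\dotsc,T_{F_R}$ have linearly independent gradients at each of their common zeros in $(\bbP_\bbC^{n-1})^d$.

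Suppose that \eqref{eqn:bad} holds for this system, with $\beta_1\neq0$ say, and put $f=\vec\beta\cdot\vec F$. The kernel of $J^{(f)}(\vec h)^T$ has dimension at least $R$. It therefore contains some $\vec y\neq\vec0$ satisfying the $R-1$ linear equations $T_{F_r}(\vec h,\vec y)=0$ for $2\leq r\leq R$. At $(\vec h,\vec y)$ the form $T_f$ vanishes, and so does its gradient $\big(J^{(f)}(\vec h)^T\vec y,\ \vec m^{(f)}(\vec h)\big)$. Thus all the $T_{F_r}$ vanish there and their gradients are dependent. This contradiction shows that $\vec F\in U_{d,n,R}$.
\end{proof}

\end{document}
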